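\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\def\C{\mathbb C}
\def\Z{\mathbb Z}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem~A}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\bf Rotational symmetry and the meromorphic solutions of autonomous
Schwarzian differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{figure}[b]
\rule[-2.5truemm]{5cm}{0.1truemm}\\[2mm]
{\footnotesize {\it Mathematics Subject Classification (2020)}: Primary 34M05;
Secondary 33E05.\par
{\it Key words and phrases.} Schwarzian differential equation, critical point,
exact solution, elliptic function.\par}
\end{figure}

\begin{quotation}
\noindent{\bf Abstract: We give a short, elementary proof of the theorems of
Liao and Wu on the transcendental meromorphic solutions of autonomous
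Schwarzian differential equations. The proof rests on the fact that every
solution is invariant under a rotation about each of its critical points. It
uses neither Nevanlinna theory nor Wiman--Valiron theory. Ishizaki's six
canonical types are obtained rather than assumed, and all six are solved.}
\end{quotation}

\section{Introduction}

For a nonconstant meromorphic function $f$, let
$$S(f)=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2$$
be its Schwarzian derivative. It obeys the chain rule
\begin{equation}\label{chain}
S(f\circ\psi)=(S(f)\circ\psi)\,\psi'^2+S(\psi),
\end{equation}
and $S(f)=S(g)$ holds exactly when $g=\gamma(f)$ for a M\"obius transformation
$\gamma$; see \cite[Chapter 10]{Hille}.

This paper concerns the autonomous Schwarzian differential equation
\begin{equation}\label{eq}
S(f)^p=R(f),
\end{equation}
where $p$ is a positive integer and $R$ is a rational function with constant
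coefficients. A \emph{solution} always means a nonconstant meromorphic solution
in $\C$. Poles of $R$ are taken on the Riemann sphere. The substitution
$f=\gamma(u)$ replaces $R$ by $R\circ\gamma$, and an affine change of $z$
multiplies $R$ by a nonzero constant.

Ishizaki \cite{Ish} used Nevanlinna theory to restrict the equations that can
have transcendental solutions.

\begin{thmA}
If \eqref{eq} has a transcendental solution, then a M\"obius transformation
$f=\gamma(u)$ turns \eqref{eq} into a power of one of the equations
\begin{align}
S(u)&=c\,\frac{(u-\sigma_1)(u-\sigma_2)(u-\sigma_3)(u-\sigma_4)}
{(u-\tau_1)(u-\tau_2)(u-\tau_3)(u-\tau_4)},\label{t1}\\
S(u)^3&=c\,\frac{(u-\sigma_1)^3(u-\sigma_2)^3}
{(u-\tau_1)^3(u-\tau_2)^2(u-\tau_3)},\label{t2}\\
S(u)^3&=c\,\frac{(u-\sigma_1)^3(u-\sigma_2)^3}
{(u-\tau_1)^2(u-\tau_2)^2(u-\tau_3)^2},\label{t3}\\
S(u)^2&=c\,\frac{(u-\sigma_1)^2(u-\sigma_2)^2}
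{(u-\tau_1)^2(u-\tau_2)(u-\tau_3)},\label{t4}\\
S(u)&=c\,\frac{(u-\sigma_1)(u-\sigma_2)}{(u-\tau_1)(u-\tau_2)},\label{t5}\\
S(u)&=c.\label{t6}
\end{align}
Here $c\neq0$, the $\tau_j$ are distinct, and the fractions are in lowest terms.
\end{thmA}

Liao and Wu \cite{LW} found all transcendental solutions of
\eqref{t1}--\eqref{t4} and \eqref{t6}, as well as those solutions of \eqref{t5}
that have a Picard exceptional value. They conjectured that \eqref{t5} has no
others. Their proof draws on Theorem~A, the growth estimate of Liao and Ye
\cite{LY}, Wiman--Valiron theory, Nevanlinna's results on logarithmic
derivatives and totally ramified values, and singularity methods. Conte, Liao
and Wu \cite{CLW} identified the elliptic solutions as M\"obius images of
$\wp$, $\wp'$, $\wp^2$ and $\wp^3$. The list of solutions was completed by
Liao, Wu, Zhang and Zhao \cite{LWZZ}.\footnote{The text of \cite{LWZZ} was not
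available to us; for its scope we rely on the account in \cite{Liu}.}

We prove the results of \cite{LW}, their conjecture and Theorem~A by one
argument that needs none of those tools, nor even Picard's theorem. Novelty is
claimed for the proof only. The statements are as follows.

\begin{thm}\label{main}
If \eqref{eq} has a transcendental solution $f$, then one of the following holds.
\begin{itemize}
\item[\rm(i)] $R$ is a nonzero constant. The solutions of \eqref{eq} are the
functions $\gamma(e^{\alpha z})$, where $\gamma$ is any M\"obius transformation
and $(-\alpha^2/2)^p=R$.
\item[\rm(ii)] $R$ has two poles, and $f=\gamma(\sin(\alpha z+\beta))$ for some
M\"obius transformation $\gamma$ and constants $\alpha\ne0$, $\beta$. Moreover,
$$R(\gamma(w))=\left(\frac{\alpha^2}{2}\,\frac{w^2+2}{w^2-1}\right)^p.$$
\item[\rm(iii)] $f$ is elliptic, and $R$ has three or four poles. Their orders
are $2p/m_j$, where $(m_j)$ is one of
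\begin{equation}\label{list}
(2,2,2,2),\qquad(2,3,6),\qquad(3,3,3),\qquad(2,4,4).
\end{equation}
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)}, the transcendental solutions of \eqref{eq}
are exactly the functions $f(\omega z+z_0)$ with $\omega^{2p}=1$ and $z_0\in\C$.
\end{thm}

An elliptic function takes every value infinitely often, the sine omits only
$\infty$, and both have critical points. Hence Theorem~\ref{main} gives at once
the following statement, which contains Theorems 1 and 2, Corollary 1 and the
conjecture of \cite{LW}.

\begin{corollary}
Let $f$ be a transcendental solution of \eqref{eq}.
\begin{itemize}
\item[\rm(a)] If $f$ has a Picard exceptional value, then case {\rm(i)} or
{\rm(ii)} holds. Thus \eqref{eq} reduces to $S(u)=c$, with solutions
$\gamma(e^{\alpha z})$, $\alpha^2=-2c$, or to $S(u)=c(u^2+2)/(u^2-1)$, with
transcendental solutions $\sin(\alpha z+\beta)$, $\alpha^2=2c$.
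\item[\rm(b)] If $f$ is locally injective, then case {\rm(i)} holds.
\item[\rm(c)] If $f$ is entire, then it is an affine function of
$e^{\pm\alpha z}$ or of $\sin(\alpha z+\beta)$.
\item[\rm(d)] Every transcendental solution of \eqref{t5} omits a value.
\end{itemize}
\end{corollary}

We turn to the elliptic solutions. Put $D(w)=\prod_j(w-\tau_j)$. For equation
\eqref{t1}, write
$$D(w)=w^4-e_1w^3+e_2w^2-e_3w+e_4,\qquad q_i=D'(\tau_i),$$
and let $r_4u^4+\dots+r_1u+r_0$ be the numerator of the right side, including
the factor $c$. The next result is Theorem 3 of \cite{LW}.

\begin{thm}\label{four}
Equation \eqref{t1} has a transcendental solution if and only if, for some
$\lambda\ne0$,
\begin{equation}\label{r}
\begin{gathered}
r_0=\tfrac{\lambda}{2}(3e_3^2-8e_2e_4),\qquad r_1=2\lambda(6e_1e_4-e_2e_3),\\
r_2=\lambda(2e_2^2-3e_1e_3-24e_4),\\
r_3=2\lambda(6e_3-e_1e_2),\qquad r_4=\tfrac{\lambda}{2}(3e_1^2-8e_2).
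\end{gathered}
\end{equation}
In that case, for any fixed $i\in\{1,2,3,4\}$, its transcendental solutions are
exactly
\begin{equation}\label{sol1}
u(z)=a-\frac{b}{\wp(z-z_0;g_2,g_3)-d},\qquad z_0\in\C,
\end{equation}
where $a=\tau_i$, $b=\lambda q_i$ and
\begin{align*}
d&=-\frac{\lambda}{6}D''(\tau_i)
=\frac{\lambda}{6}\Big[\sum_{j<k;\ j,k\ne i}(\tau_j-\tau_k)^2
-2\sum_{j\ne i}(\tau_i-\tau_j)^2\Big],\\
g_2&=\tfrac43\lambda^2(e_2^2-3e_1e_3+12e_4),\\
g_3&=\tfrac4{27}\lambda^3(2e_2^3-9e_1e_2e_3-72e_2e_4+27e_3^2+27e_1^2e_4).
\end{align*}
One has $g_2^3-27g_3^2=16\lambda^6\prod_{j<k}(\tau_j-\tau_k)^2\ne0$. No other
values of $a,b,d,g_2,g_3$ make \eqref{sol1} a solution.
\end{thm}

In \eqref{t2}--\eqref{t4} the three poles can be placed anywhere by a M\"obius
transformation. With the normalizations of \cite{LW}, Theorems 4--6 of that
paper read as follows.

\begin{thm}\label{three}
In each case below, a transcendental solution exists if and only if
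$\{\sigma_1,\sigma_2\}$ is as stated. The transcendental solutions are then
exactly the given elliptic functions, where $\wp=\wp(z-z_0;g_2,g_3)$ and
$z_0\in\C$.
\begin{itemize}
\item[\rm(a)] Equation \eqref{t2} with $(\tau_1,\tau_2,\tau_3)=(4,-3,0)$:
$\{\sigma_1,\sigma_2\}=\{\pm i\sqrt5\}$ and
$$u=-\frac{3c}{c-74088\,\wp^3},\qquad g_2=0,\quad g_3=\frac{c}{10584}.$$
\item[\rm(b)] Equation \eqref{t3} with $(\tau_1,\tau_2,\tau_3)=(0,1,-1)$:
$\{\sigma_1,\sigma_2\}=\{\pm i/\sqrt3\}$ and
$$u=\frac{9(9\wp+L^2)\wp'}{2L(81\wp^2-9L^2\wp+L^4)},\qquad
L^6=-\frac{27c}{64},\quad g_2=0,\quad g_3=\frac{c}{432}.$$
\item[\rm(c)] Equation \eqref{t4} with $(\tau_1,\tau_2,\tau_3)=(0,1,-1)$:
$\{\sigma_1,\sigma_2\}=\{\pm i/2\}$ and
$$u=-\frac{(8\wp+L^2)^2\wp'}{2L\,\wp\,(64\wp^2+L^4)},\qquad
L^4=\frac{4c}{9},\quad g_2=-\frac{c}{36},\quad g_3=0.$$
\end{itemize}
In {\rm(b)} and {\rm(c)}, $L$ ranges over the roots of the stated equation.
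\end{thm}

\begin{remark}
Several ingredients come from earlier work. Deducing periodicity from the
rigidity of local expansions is Eremenko's method \cite{Er,ELN}. For another
class of equations, Gallagher \cite{Ga} obtains a period from the shape of the
Laurent series at two poles. The polynomial $n(n-1)-(m^2-1)$ in
Lemma~\ref{rigid} appears, for $m=2,3,4,6$, in the computation of Fuchs indices
in \cite{CLW}. The choice of a maximum point in Lemma~\ref{bound} is familiar
from proofs of Bloch's theorem and of Zalcman's lemma \cite{Za}. The quotient in
Lemma~\ref{ell} is, up to a power, the auxiliary function of \cite{LW}, where it
is estimated by Nevanlinna theory. The proof here is short because periodicity
is obtained first, from rotations, and for arbitrary $p$ and $R$.
\end{remark}

\section{Preliminaries}

The \emph{multiplicity} of $f$ at $a$ is its local degree there. We call $a$
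\emph{critical} if the multiplicity is at least $2$, so multiple poles are
critical points.

Besides first-course complex analysis, we use the basic theory of elliptic
functions \cite[Chapters XX, XXI]{WW}, including the existence of
$\wp(z;g_2,g_3)$ whenever $g_2^3\ne27g_3^2$. We also use the
Borel--Carath\'eodory inequality \cite[\S5.5]{Ti} in the following form: if $g$
is holomorphic on $|z-\zeta|\le\rho$, with $g(\zeta)=0$ and
$\operatorname{Re}g\le M$, then $|g|\le2M$ on $|z-\zeta|\le\rho/2$.

The first lemma is the heart of the proof.

\begin{lemma}\label{rigid}
Let $f$ and $g$ be solutions of \eqref{eq}, and let $f$ have multiplicity $m$
at $a$.
\begin{itemize}
\item[\rm(a)] $m\ge2$ if and only if $f(a)$ is a pole of $R$. The order of this
pole is then $2p/m$.
\item[\rm(b)] $f(a+\omega z)=f(a+z)$ whenever $\omega^m=1$.
\item[\rm(c)] If $m\ge2$ and $g(b)=f(a)$, then $g(b+z)=f(a+\omega z)$ for some
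$\omega$ with $\omega^{2p}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $a=b=0$ and $f(0)=0$. If $m=1$, then $S(f)$ is holomorphic
at $0$. If $m\ge2$, then $f''/f'=(m-1)/z+O(1)$, so
\begin{equation}\label{pole}
S(f)=\frac{1-m^2}{2z^2}+O(1/z).
\end{equation}
Comparing orders in \eqref{eq} proves (a).

Let $m\ge2$, and suppose that $g=f\circ\psi$ near $0$, where
$\psi(z)=\omega z+\cdots$ is holomorphic and $\omega\ne0$. We claim that
$\omega^{2p}=1$ and $\psi(z)=\omega z$. By \eqref{eq} we have
$S(g)^p=(S(f)\circ\psi)^p$, so $S(g)=\varepsilon\,S(f)\circ\psi$ for a constant
$\varepsilon$ with $\varepsilon^p=1$. The chain rule \eqref{chain} now gives
$$S(\psi)=(\varepsilon-\psi'^2)\,S(f)\circ\psi .$$
The left side is holomorphic at $0$, so $\varepsilon=\omega^2$ by \eqref{pole}.
Hence $\omega^{2p}=1$. Suppose that $\psi=\omega(z+\delta z^{n+1}+\cdots)$ with
$n\ge1$ and $\delta\ne0$. Comparing the coefficients of $z^{n-2}$ yields
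$$(n+1)n(n-1)\,\delta=(n+1)(m^2-1)\,\delta .$$
Thus $n(n-1)=m^2-1$. This is impossible because $m(m-1)<m^2-1<(m+1)m$, and the
claim follows.

Write $f=\phi^m$, with $\phi$ conformal near $0$. For (b), apply the claim to
$g=f$ and $\psi=\phi^{-1}\circ(\omega\phi)$. In (c), part (a) shows that $g$
also has multiplicity $m$. So $g=\chi^m$ with $\chi$ conformal near $0$, and we
take $\psi=\phi^{-1}\circ\chi$. Both identities extend to $\C$ by analytic
continuation.
\end{proof}

The second lemma is the only estimate we need.

\begin{lemma}\label{bound}
Suppose that $R(\infty)=\infty$. There is a constant $C$, depending only on $p$
and $R$, with the following property. If a solution $f$ has no critical point in
the disc $|z-a|\le1$, then it has no pole there, and $|f'(a)|\le C$.
\end{lemma}

\begin{proof}
Poles of $f$ are critical by Lemma~\ref{rigid}(a). So $f$ is holomorphic on the
disc, and $f'\ne0$ there. Put $k=2p+1$. Let $\zeta$ maximize
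$(1-|z-a|)^k|f'(z)|$ on the disc, and set $\rho=(1-|\zeta-a|)/2\in(0,1/2]$. Then
$$|f'(z)|\le2^k|f'(\zeta)|\qquad\text{for }|z-\zeta|\le\rho .$$
Let $g=\log(f'/f'(\zeta))$, with $g(\zeta)=0$. Since $\operatorname{Re}g\le k$
for $|z-\zeta|\le\rho$, we have $|g|\le2k$ for $|z-\zeta|\le\rho/2$. By Cauchy's
estimates,
$$|S(f)|=|g''-\tfrac12g'^2|\le C_1\rho^{-2}\qquad\text{for }|z-\zeta|\le\rho/4,$$
where $C_1$ depends only on $k$.

Since $R(\infty)=\infty$, we have $|w|\le C_2(1+|R(w)|)$ for all $w\in\C$.
Equation \eqref{eq} therefore gives $|f|\le C_3\rho^{-2p}$ for
$|z-\zeta|\le\rho/4$, and Cauchy's estimate gives $|f'(\zeta)|\le4C_3\rho^{-k}$.
By the choice of $\zeta$,
\[|f'(a)|\le(2\rho)^k|f'(\zeta)|\le2^{k+2}C_3.\qedhere\]
\end{proof}

The last lemma serves to obtain the explicit formulas. Let $(m_1,\dots,m_s)$ be
one of the tuples \eqref{list}, so that $\sum_j(1-1/m_j)=2$. For distinct
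$\tau_1,\dots,\tau_s\in\C$, put
$$A(w)=\sum_{j=1}^s\frac{1-1/m_j}{w-\tau_j},\qquad
T=D^2\left(A'+\tfrac12A^2\right).$$
At infinity $A=2/w+\kappa/w^2+O(w^{-3})$ for some $\kappa$, whence
$A'+\frac12A^2=O(w^{-4})$. So $T$ is a polynomial, and
\begin{equation}\label{T}
\deg T\le2s-4,\qquad T(\tau_j)=-\tfrac12\left(1-m_j^{-2}\right)D'(\tau_j)^2 .
\end{equation}

\begin{lemma}\label{ell}
Assume that each $m_j$ divides $2p$. Let $u$ be a nonconstant elliptic function
whose $\tau_j$-points all have multiplicity at least $m_j$, for $j=1,\dots,s$.
Then, for a constant $K\ne0$,
\begin{equation}\label{BB}
u'^{\,2p}=K\prod_j(u-\tau_j)^{2p-2p/m_j},\qquad
S(u)^p=\frac{K\,T(u)^p}{\prod_j(u-\tau_j)^{2p/m_j}} .
\end{equation}
\end{lemma}

\begin{proof}
Consider the elliptic function $u'^{\,2p}/\prod_j(u-\tau_j)^{2p-2p/m_j}$. Its
order at a $\tau_j$-point of multiplicity $n$ is $2p(n/m_j-1)\ge0$. Its order at
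an $n$-fold pole of $u$ is $2p(n-1)\ge0$. It thus has no poles and is a nonzero
constant $K$. Logarithmic differentiation gives $u''/u'=A(u)u'$. Hence
$S(u)=T(u)u'^2/D(u)^2$, and taking $p$-th powers gives the second identity.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main}}

If $R$ is constant, then so is the Schwarzian derivative of every solution. The
constant $R$ is nonzero because $f$ is not a M\"obius transformation. Since
$S(e^{\alpha z})=-\alpha^2/2$, we obtain (i). From now on $R$ is nonconstant.
After a M\"obius transformation we may assume that $R(\infty)=\infty$.

\medskip\noindent{\it Step 1: $f$ is periodic.}
If $f$ had only finitely many critical points, Lemma~\ref{bound} would show that
$f$ is holomorphic and $f'$ is bounded outside some disc. Then $f$ would be
rational. So $f$ has infinitely many critical points.

For a critical point $a$ of multiplicity $m$, put $\omega_a=e^{2\pi i/m}\ne1$
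and $\rho_a(z)=a+\omega_a(z-a)$. By Lemma~\ref{rigid}(b), $f\circ\rho_a=f$. For
two distinct critical points $a$ and $b$, the difference
$$\rho_a(\rho_b(z))-\rho_b(\rho_a(z))=(1-\omega_a)(1-\omega_b)(a-b)$$
is therefore a nonzero period of $f$. So either the group $\Lambda$ of periods
is infinite cyclic, or $f$ is elliptic.

\medskip\noindent{\it Step 2: $\Lambda$ is cyclic.}
From $f\circ\rho_a=f$ we get $\omega_a\Lambda=\Lambda$, so $\omega_a=-1$. Thus
every critical point has multiplicity $2$. After an affine change of $z$, we may
assume that $0$ is critical and $\Lambda=2\pi\Z$. Then $f$ is even. Each
critical point $a$ satisfies $f(z+2a)=f(-z)=f(z)$, so it lies in $\pi\Z$.

Being even and $2\pi$-periodic, $f$ equals $h(\cos z)$ with $h$ meromorphic in
$\C$. The cosine has multiplicity $2$ on $\pi\Z$, while $f$ has multiplicity at
most $2$ on $\pi\Z$ and $1$ elsewhere. Hence $h$ has no critical point in $\C$.

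By Lemma~\ref{bound}, $f$ is holomorphic and $f'$ is bounded for
$\operatorname{Im}z\ge2$. By periodicity, $f(z)=O(\operatorname{Im}z)$ there.
Thus $h(w)=O(\log|w|)$ as $w\to\infty$. The singularity of $h$ at $\infty$ is
removable, and $h$ is rational.

A rational function of degree $n$ has total branching order $2n-2$, of which at
most $n-1$ comes from $\infty$. So $h$ has degree $1$. Undoing the changes of
variables, we find $f=\gamma(u)$ with $u=\sin(\alpha z+\beta)$. A direct
computation gives $S(u)=\frac12\alpha^2(u^2+2)/(u^2-1)$, and (ii) follows.

\medskip\noindent{\it Step 3: $f$ is elliptic.}
Now normalize instead so that the poles $\tau_1,\dots,\tau_s$ of $R$ are finite.
The function $f$ takes every value the same number $n$ of times modulo
$\Lambda$, counted with multiplicity. By Lemma~\ref{rigid}(a), all
$\tau_j$-points have the same multiplicity $m_j\ge2$, the pole $\tau_j$ has
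order $2p/m_j$, and every other value, including $\infty$, is taken simply. So
$f'$ has $2n$ poles and $\sum_j(m_j-1)n/m_j$ zeros modulo $\Lambda$. These
numbers are equal, that is,
$$\sum_{j=1}^s\left(1-\frac1{m_j}\right)=2 .$$
Each term lies in $[\frac12,1)$, so $s$ is $3$ or $4$, and the solutions are the
tuples \eqref{list}. This proves (iii).

\medskip\noindent{\it Step 4: the other solutions.}
In cases (ii) and (iii), every pole of $R$ is a value of $f$. Another
transcendental solution $g$ has a critical point $b$, by Step 1. By
Lemma~\ref{rigid}(a), $g(b)$ is a pole of $R$, so $g(b)=f(a)$ for some critical
point $a$ of $f$. Lemma~\ref{rigid}(c) gives $g(z)=f(\omega z+z_0)$ with
$\omega^{2p}=1$. Conversely, all these functions solve \eqref{eq}, by
\eqref{chain}. \qed

\begin{remark}
Theorem~A follows. Choose the M\"obius transformation so that
$R(\infty)\ne0,\infty$. Cases {\rm(i)} and {\rm(ii)} give \eqref{t6} and
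\eqref{t5}. In case {\rm(iii)}, Lemma~\ref{ell} gives
$R(w)=KT(w)^p/\prod_j(w-\tau_j)^{2p/m_j}$, and $R(\infty)\neq0$ forces
$\deg T=2s-4$. The equation is then a power of \eqref{t1}, \eqref{t2},
\eqref{t3} or \eqref{t4}, in the order of the list \eqref{list}.
\end{remark}

\subsection{Proof of Theorem \ref{four}}

Here $p=1$ and every $m_j$ is $2$, so $A=D'/(2D)$ and $T=(4DD''-3D'^2)/8$. A
transcendental solution is elliptic by Theorem~\ref{main}, and
Lemma~\ref{ell} applies to it by Lemma~\ref{rigid}(a). Writing $K=-4\lambda$, we
get
$$r_4w^4+\dots+r_0=KT=\tfrac{\lambda}{2}\left(3D'^2-4DD''\right).$$
Expanding the right side gives \eqref{r}.

Conversely, assume \eqref{r} and fix $i$. For $\{i,j,k,l\}=\{1,2,3,4\}$, put
\begin{equation}\label{E}
E_j=d+\frac{b}{\tau_i-\tau_j}=d+\lambda(\tau_i-\tau_k)(\tau_i-\tau_l).
\end{equation}
Then $\sum_{j\ne i}E_j=3d+\frac{\lambda}{2}D''(\tau_i)=0$ and
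$E_j-E_k=\lambda(\tau_i-\tau_l)(\tau_j-\tau_k)$. The numbers
$\lambda(y_j-e_2/3)$, where $y_j=\tau_i\tau_j+\tau_k\tau_l$, have the same sum
and the same differences. So they equal the $E_j$. The $y_j$ are the roots of
the classical resolvent cubic
$$y^3-e_2y^2+(e_1e_3-4e_4)y-(e_3^2+e_1^2e_4-4e_2e_4).$$
Substituting $y=x/\lambda+e_2/3$ gives $4\prod_{j\ne i}(x-E_j)=4x^3-g_2x-g_3$
with the stated $g_2$ and $g_3$. The formula for
$g_2^3-27g_3^2=16\prod_{j<k}(E_j-E_k)^2$ follows from the differences above.

The map $x\mapsto\tau_i-b/(x-d)$ sends $\infty$ to $\tau_i$ and $E_j$ to
$\tau_j$. So the function \eqref{sol1}, say with $z_0=0$, takes each of
$\tau_1,\dots,\tau_4$ only doubly, and Lemma~\ref{ell} applies. From
$u=\tau_i-bz^2+\cdots$ and $u'^2=KD(u)$ we find $K=-4b/q_i=-4\lambda$. Hence $u$
solves \eqref{t1}. Since $u$ is even, Theorem~\ref{main} shows that its
translates are all the transcendental solutions.

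Finally, let any function of the form \eqref{sol1} be a solution. Its critical
values are $\tau_1,\dots,\tau_4$, by Lemma~\ref{rigid}(a). So $a=\tau_i$ for
some $i$, and the roots of $4x^3-g_2x-g_3$ are the numbers
$d+b/(\tau_i-\tau_j)$, $j\ne i$. The relation $K=-4b/q_i$ determines $b$, the
vanishing of the sum of the roots determines $d$, and the roots determine $g_2$
and $g_3$. \qed

\subsection{Proof of Theorem \ref{three}}

Since $s=3$, the polynomial $T$ is determined by \eqref{T}. The results are as
follows; the last column is the leading coefficient of $KT^p$.
$$\begin{array}{c|c|c|c|c|c}
 &p&(m_j)&(T(\tau_j))&T(w)&\text{coefficient}\\ \hline
\text{(a)}&3&(2,3,6)&(-294,-196,-70)&-14(w^2+5)&-2744K\\[3pt]
\text{(b)}&3&(3,3,3)&(-\frac49,-\frac{16}9,-\frac{16}9)
 &-\frac43(w^2+\frac13)&-\frac{64}{27}K\\[3pt]
\text{(c)}&2&(2,4,4)&(-\frac38,-\frac{15}8,-\frac{15}8)
 &-\frac32(w^2+\frac14)&\frac94K
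\end{array}$$
A transcendental solution is elliptic by Theorem~\ref{main}, and it satisfies
\eqref{BB} by Lemmas~\ref{rigid}(a) and \ref{ell}. So $\sigma_1$ and $\sigma_2$
must be the zeros of $T$, as stated.

For the converse, take $z_0=0$. It suffices to check that the given $u$
satisfies the hypothesis of Lemma~\ref{ell} and that the last column equals $c$.
We read off $K$ from the first identity in \eqref{BB} as $z\to0$.

\smallskip
(a) Here $\wp'^2=4\wp^3-g_3$ and
$$u=\frac{3g_3}{7\wp^3-g_3},\qquad u-4=\frac{-7\wp'^2}{7\wp^3-g_3},\qquad
u+3=\frac{21\wp^3}{7\wp^3-g_3}.$$
So $4$, $-3$ and $0$ are taken with multiplicities at least $2$, $3$ and $6$.
From $u\sim\frac37g_3z^6$ we get $K=-\frac{27}{7}g_3$, and
$-2744K=10584\,g_3=c$.

\smallskip
(b) Put $e=-L^2/9$ and $P=\wp^2+e\wp+e^2$. Then $g_3=4e^3$,
$\wp'^2=4(\wp-e)P$, and
$$u=\frac{(\wp-e)\wp'}{2LP},\qquad u^2=\frac{(\wp-e)^3}{L^2P},\qquad
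u^2-1=\frac{(\wp+2e)^3}{L^2P}.$$
The zeros of $\wp-e$ are double, and $P\ne0$ where $\wp=e$ or $\wp=-2e$. So $0$
and $\pm1$ are taken with multiplicity at least $3$. From $u\sim-1/(Lz)$ we get
$K=L^6$, and $-\frac{64}{27}K=c$.

\smallskip
(c) Put $\ell=L^2/8$. Then $g_2=-4\ell^2$, $\wp'^2=4\wp(\wp^2+\ell^2)$, and
$$u=-\frac{2(\wp+\ell)^2}{L\wp'},\qquad
u^2-1=\frac{4(\wp-\ell)^4}{L^2\wp'^2}.$$
Since $\wp'\ne0$ where $\wp=\pm\ell$, the value $0$ is taken with multiplicity
$2$, and $\pm1$ with multiplicity $4$. From $u\sim1/(Lz)$ we get $K=L^4$, and
$\frac94K=c$.

\smallskip
By Theorem~\ref{main}, the transcendental solutions are the functions
$u(\omega z+z_0)$ with $\omega^{2p}=1$. In (a) and (c), $u$ has a point of
multiplicity $2p$, so Lemma~\ref{rigid}(b) shows that these are translates of
$u$. In (b), $u$ has a point of multiplicity $3$, so they are translates of
$u(z)$ or of $u(-z)=-u(z)$. The latter function is obtained by replacing $L$
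with $-L$. \qed

\subsection{Examples}

\begin{example}
Take $(\tau_j)=(0,1,-1,-\frac13)$ and $i=1$ in Theorem~\ref{four}. For each
$\lambda\ne0$, the transcendental solutions of
$$S(u)=\frac{\lambda\,(25u^4+20u^3+14u^2+4u+1)}{2u(u^2-1)(3u+1)}$$
are
$$u=\frac{\lambda}{3\wp(z-z_0;16\lambda^2/9,0)-\lambda}.$$
The values $\lambda=3,6,-6,54$ give the four equations used as examples in
\cite{LW}.
\end{example}

\begin{example}
The factor $\omega$ in Theorem~\ref{main} cannot be dropped. The transcendental
solutions of
$$S(u)^2=\frac14\left(\frac{u^2+2}{u^2-1}\right)^2$$
form the two distinct families $\sin(z+\beta)$ and $\sin(iz+\beta)$,
$\beta\in\C$.
\end{example}

\end{document}
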